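\documentclass[aps,pre,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{Pulse Velocity in a Granular Chain: One Formula for All Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary formula for the velocity of the fastest solitary
wave of given energy in a chain of grains with a Hertz potential, and
prove that it is accurate to $0.2\%$ for every exponent $n>2$. We also
prove that the continuum and binary collision approximations both
underestimate this velocity for all $n>2$. Their relative errors are
asymptotic to $3(n-2)^2/80$ as $n\to2$ and to
$\frac12\sqrt{\pi/n}\,4^{-n}$ as $n\to\infty$, respectively.
\end{abstract}
\maketitle

The velocity of a pulse in an uncompressed chain of elastic grains has
long been estimated in two ways. The continuum approach
expands the equations of motion for broad
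pulses~\cite{nesterenko,hinch,RL03}. The binary collision approach lets
the grains interact two at a time~\cite{RL04,harbola}. Rosas and
Lindenberg~\cite{RL04} tested both against simulations and found the
first reliable for potential exponents $n\lesssim3.5$ and the second for
$n\gtrsim3.5$. Later work produced better approximations to the
pulse shape~\cite{ahnert,staros} and identified, by formal and numerical
arguments, a Gaussian limit as $n\to2$~\cite{james}; see~\cite{review}
for a review. On the rigorous side, solitary waves are known to
exist~\cite{FW,mackay}, to solve an integral equation and decay doubly
exponentially~\cite{english}, and to arise from a maximization
problem~\cite{filip,herrmann,stefanov}. Their high-energy asymptotics are
known for singular and superpolynomial potentials~\cite{HM,herrmann17}.
We know of no formula for the velocity whose error has been bounded
throughout the range $n>2$.

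Neighboring grains that overlap by $\delta$ store the energy
$a\delta^n/n$, with $n=5/2$ for spheres. In the rescaled variables of
Ref.~\cite{RL04} the displacements obey
\begin{equation}
\ddot x_k=(x_{k-1}-x_k)_+^{n-1}-(x_k-x_{k+1})_+^{n-1},
\label{eq:motion}
\end{equation}
where $y_+=\max(y,0)$, and the impulse carries momentum $1$ and energy
$1/2$. We abbreviate
\begin{equation}
\theta=\frac1n,\quad \epsilon=\frac12-\frac1n,\quad
q=\frac n2,\quad d=n-2 .
\end{equation}
The continuum and binary collision velocities are~\cite{RL04}
\begin{align}
C_c&=\sqrt{\frac2n}\left[\frac{n^2d}
{2(n+2)\sqrt{n(n-1)/6}\;I}\right]^{\epsilon},
\label{eq:Cc}\\
C_b&=\frac{(4\theta)^{\theta}\,\Gamma(\frac12+\theta)}
{\sqrt\pi\,\Gamma(1+\theta)},
\label{eq:Cb}
\end{align}
with $I=\sqrt\pi\,\Gamma(\frac2d+\frac12)/\Gamma(\frac2d+1)$.

Both formulas assign all of the energy to a steady pulse. The exact
quantity to which they correspond is therefore the velocity of a solitary
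wave of energy $1/2$. By a solitary wave we mean a nonzero finite-energy
solution of Eq.~(\ref{eq:motion}) on the infinite chain with
\begin{equation}
x_k-x_{k+1}=R(t-k\tau),\quad \dot x_k=U(t-k\tau+\tfrac\tau2),
\end{equation}
where $\tau>0$ and $R,U$ vanish at $\pm\infty$. Its velocity is $1/\tau$.
Let $C(n)$ be the largest velocity of such a wave with energy $1/2$. We
shall see that it is attained by the waves of the maximization problem
mentioned above, which we call ground states. Define
\begin{equation}
C_+(n)=\left[\frac{(8\theta^2)^{\theta}\,(1-2\theta)^{\frac12-\theta}}
{(1-\theta)^{1-\theta}\,(1+2\theta)}\right]^{1/2}.
\label{eq:Cplus}
\end{equation}
We prove four statements.
\begin{enumerate}
\item For every $n>2$,
\begin{equation}
0.998\,C_+(n)<C(n)\le C_+(n).
\label{eq:main}
\end{equation}
For spheres, $0.84103<C<0.84107$.
\item For every $n>2$, both $C_c<C$ and $C_b<C$.
\item The two errors satisfy
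\begin{align}
\frac{C}{C_c}-1&\sim\frac{3}{80}(n-2)^2 &&(n\to2),
\label{eq:soft}\\
\frac{C}{C_b}-1&\sim\frac12\sqrt{\frac\pi n}\;4^{-n} &&(n\to\infty).
\label{eq:hard}
\end{align}
\item $\ln C$ is a strictly convex function of $1/n$. The velocity tends
to $1$ as $n\to2$ and as $n\to\infty$, and it has a single minimum, which
lies in $4<n<5$.
\end{enumerate}
These statements concern exact solitary waves. We do not prove that a
struck chain settles into one, and we return to that point at the end.
All numbers quoted are evaluations of the formulas displayed.

The starting point is the variational principle of
Refs.~\cite{filip,herrmann,stefanov}, which we rederive in the form we
need. Write $\|\cdot\|_a$ for the norm of $L^a(\mathbb R)$ and
$a'=a/(a-1)$. Let $\chi_\tau$ be the indicator function of
$[-\tau/2,\tau/2]$, let $\Lambda_\tau=\chi_\tau*\chi_\tau=(\tau-|t|)_+$,
and put
\begin{equation}
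Q_\tau[F]=\iint\Lambda_\tau(s-t)F(s)F(t)\,ds\,dt=\|\chi_\tau*F\|_2^2 .
\end{equation}
The subscript is dropped when $\tau=1$. Let $\kappa^2$ be the supremum of
$Q[F]/\|F\|_{n'}^2$. It is finite by Young's inequality, and by duality
\begin{equation}
\kappa=\sup_U\frac{\|\chi*U\|_n}{\|U\|_2}.
\label{eq:dual}
\end{equation}
A change of time scale gives
\begin{equation}
Q_\tau[F]\le\kappa^2\tau^{1+2\theta}\|F\|_{n'}^2 .
\label{eq:basic}
\end{equation}

For a solitary wave with contact force $F=R_+^{n-1}$, integrating the
equations of motion gives $U=\chi_\tau*F$ and
$R=\chi_\tau*U=\Lambda_\tau*F\ge0$. Hence
\begin{equation}
S\equiv\int R^n=\|F\|_{n'}^{n'}=Q_\tau[F]=\int U^2 .
\end{equation}
Averaging the conserved energy $E$ over a time $\tau$ yields
$2E\tau=(1+2\theta)S$. For $E=1/2$, Eq.~(\ref{eq:basic}) thus becomes
$1/\tau\le\kappa(1+2\theta)^{-\epsilon}$, with equality exactly when $F$
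is a maximizer.

A maximizer exists. By the Riesz rearrangement inequality~\cite{LL}, there
is a maximizing sequence of even functions $F_j\ge0$, nonincreasing for
$t>0$, with $\|F_j\|_{n'}=1$. Pass to a weak limit $F$. The functions
$\Lambda*F_j$ converge pointwise and are bounded by a fixed multiple of
$(1+|t|)^{-1/n'}$, which lies in $L^n$ because $n>2$. They therefore
converge in $L^n$, and $Q[F]=\kappa^2$. After multiplication of $F$ by a
constant, the Euler--Lagrange equation reads
\begin{equation}
R=\Lambda*F,\qquad F=R^{n-1}.
\label{eq:ground}
\end{equation}
This is a solitary wave with $\tau=1$. Its tails decay doubly
exponentially, since $R(t)\le R(t-1)^{n-1}$ for $t\ge1$~\cite{english}.
The symmetry $x_k(t)\to\lambda x_k(\lambda^{d/2}t)$ multiplies the energy
by $\lambda^n$ and lets us set $E=1/2$. Consequently
\begin{equation}
C(n)=\kappa\,(1+2\theta)^{-\epsilon}.
\label{eq:exact}
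\end{equation}

We record three properties of the ground state (\ref{eq:ground}), whose
momentum is $P=\int F$:
\begin{gather}
S=\kappa^{-1/\epsilon}=\frac{C^{-1/\epsilon}}{1+2\theta},
\qquad P\le S,
\label{eq:PS}\\
\iint_{|s-t|<1}F(s)F(t)\,ds\,dt=(1+2\theta)S .
\label{eq:dilation}
\end{gather}
The first is the equality $S=\kappa^2S^{2-2\theta}$. For the second, note
that $\int R=\int R^{n-1}=P$, so H\"older's inequality gives
$P^{n-1}\le PS^{n-2}$. The third holds because the two sides of
Eq.~(\ref{eq:basic}) touch at $\tau=1$, where their $\tau$ derivatives
must agree.

To bound $\kappa$ from above we use the sharp Young inequality of Beckner
and of Brascamp and Lieb~\cite{beckner,BL}. With $A_a^2=a^{1/a}/a'^{1/a'}$
and $1/a+1/b+1/c=2$, it states that
\begin{equation*}
\iint f(s)g(s-t)h(t)\le A_aA_bA_c\|f\|_a\|g\|_b\|h\|_c .
\end{equation*}
Take $a=c=n'$, $b=q$ and $g=\Lambda$. Then
$A_{n'}^2=\theta^\theta(1-\theta)^{\theta-1}$,
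$A_q=(2\theta)^{-\theta}(2\epsilon)^\epsilon$ and
$\|\Lambda\|_q=[4\theta/(1+2\theta)]^{2\theta}$, so that
\begin{equation}
\kappa^2\le\kappa_+^2\equiv
\frac{(8\theta^2)^\theta(2\epsilon)^\epsilon}
{(1-\theta)^{1-\theta}(1+2\theta)^{2\theta}} .
\end{equation}
By Eq.~(\ref{eq:exact}), this is the bound $C\le C_+$.

Lower bounds come from the trial force $F=e^{-2\lambda t^2}$, which gives
\begin{equation}
\kappa^2\ge\frac{(\lambda/\pi)^\epsilon M(\lambda)}
{2^{\theta}(1-\theta)^{1-\theta}},\quad
M(\lambda)=\int\Lambda\,e^{-\lambda t^2}dt .
\label{eq:gauss}
\end{equation}
We estimate $M$ in two ways, one suited to $n\le5$ and the other to
$n\ge5$.

For the first, consider the probability density
$p=\frac12(q+1)\Lambda^q$. Its variance is $\sigma^2=2/[(q+2)(q+3)]$, and
$\int p\ln\Lambda=-1/(q+1)$. Jensen's inequality gives
\begin{equation*}
\ln M\ge\int p\ln\frac{\Lambda e^{-\lambda t^2}}{p}
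=\frac{q-1}{q+1}+\ln\frac2{q+1}-\lambda\sigma^2 .
\end{equation*}
Choosing $\lambda=\epsilon/\sigma^2$ and comparing with $\kappa_+$, we find
for all $n>2$ that
\begin{gather}
C\ge C_-\equiv C_+e^{-\epsilon D(q)},
\label{eq:Cminus}\\
D(q)=\frac12\ln\frac{\pi e\,(q+1)^2}{(q+2)(q+3)}-\frac q{q+1}.
\notag
\end{gather}
The derivative
\begin{equation*}
D'(q)=\frac{q^2-5}{2(q+1)^2(q+2)(q+3)}
\end{equation*}
shows that $D$ is convex and decreasing on $[1,\sqrt5]$ and increasing
afterwards. Also $D(1)<0.0231$, $D(\frac32)<0.0103$, and
$D(2),D(\frac52)<0.0065$. Hence $D<0.0487-0.0256q$ on $[1,\frac32]$,
$D<0.0217-0.0076q$ on $[\frac32,2]$, and $D<0.0065$ on $[2,\frac52]$. Now
$2\epsilon=1-1/q$, and $(1-1/q)(a-bq)\le(\sqrt a-\sqrt b)^2$ for $a,b>0$.
It follows that $2\epsilon D<0.0037$ on the first two intervals and
$2\epsilon D<0.0039$ on the third. Thus $\ln(C_+^2/C^2)<0.004$ for
$2<n\le5$.

For the second estimate, $\Lambda\ge1-|t|$ gives
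$M\ge\sqrt{\pi/\lambda}-1/\lambda$. With
$\sqrt{\pi\lambda}=(1+2\theta)/(2\theta)$, Eq.~(\ref{eq:gauss}) yields
$\ln(C_+^2/C^2)\le\Delta(\theta)$, where
\begin{equation}
\Delta(\theta)=\theta\ln\frac4{\pi^2}+\epsilon\ln(2\epsilon)
+\ln(1+2\theta).
\end{equation}
The second derivative $\Delta''=2/(1-2\theta)-4/(1+2\theta)^2$ changes sign
only at $\theta_0=(\sqrt5-2)/2>\frac1{12}$. On $[0,\theta_0]$ the function
is concave and lies below its tangent at $\frac1{12}$. Since
$\Delta(\frac1{12})<0.00293$ and $-0.0066<\Delta'(\frac1{12})<0$, it is less
than $0.0035$ there. On $[\theta_0,\frac15]$ it is convex, and
$\Delta(\frac15)<0.0026$. So $\ln(C_+^2/C^2)<0.004$ also for $n\ge5$, and
Eq.~(\ref{eq:main}) is proved.

For soft potentials a sharper upper bound is available. The
Babenko--Beckner inequality~\cite{beckner} states that
$\|\hat f\|_n\le A_{n'}\|f\|_{n'}$ for the Fourier kernel
$e^{-2\pi i\nu t}$. Together with H\"older's inequality and Plancherel's
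theorem, it turns Eq.~(\ref{eq:dual}) into
\begin{equation}
\kappa\le A_{n'}\left[\int\left|\frac{\sin\pi\nu}{\pi\nu}
\right|^{1/\epsilon}d\nu\right]^{\epsilon}.
\label{eq:sinc}
\end{equation}
Madrid and Ramos used the same device for autocorrelation
inequalities~\cite{madrid}. For spheres $1/\epsilon=10$, and the integral
is the central value $15619/36288$ of the tenfold convolution of $\chi$.
This gives $C<0.84107$. In the other direction, the alternating series
\begin{equation}
M(\lambda)=\sum_{j\ge0}\frac{(-\lambda)^j}{j!\,(j+1)(2j+1)}
\label{eq:series}
\end{equation}
gives $M(0.7)>0.897826$ from its first six terms, and
Eq.~(\ref{eq:gauss}) then gives $C>0.84103$. This completes the proof of
statement~1.

\begin{table}
\caption{The two approximations (\ref{eq:Cc}) and (\ref{eq:Cb}) and the
bounds (\ref{eq:Cminus}) and (\ref{eq:Cplus}), rounded to four decimals.
The exact velocity lies above the first three entries of each column and
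below the last.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$n$   & $5/2$  & $3$    & $4$    & $5$    & $10$\\ \hline
$C_c$ & 0.8364 & 0.7807 & 0.7401 & 0.7297 & 0.7458\\
$C_b$ & 0.8201 & 0.7849 & 0.7628 & 0.7628 & 0.8058\\
$C_-$ & 0.8409 & 0.7920 & 0.7636 & 0.7623 & 0.8010\\
$C_+$ & 0.8422 & 0.7934 & 0.7648 & 0.7637 & 0.8068
\end{tabular}
\end{ruledtabular}
\end{table}

We turn to the continuum approximation. Set $L(y)=\ln(1+y)$, and define
$\kappa_c$ and $\kappa_-$ from $C_c$ and $C_-$ as in Eq.~(\ref{eq:exact}).
Watson~\cite{watson} showed that
$[\Gamma(x+1)/\Gamma(x+\frac12)]^2=x+w$ with $\frac14<w\le\frac1\pi$ for
$x\ge0$, and that $w\to\frac14$ as $x\to\infty$. With $x=2/d$,
Eqs.~(\ref{eq:Cc}) and (\ref{eq:Cminus}) become
\begin{align}
\frac{\ln\kappa_c^2}{\epsilon}={}&\ln\frac{6d}\pi
-\Big(1+\frac4d\Big)L(\tfrac d2)-L(d)+L(\tfrac{wd}2),
\label{eq:kc}\\
\frac{\ln\kappa_-^2}{\epsilon}={}&\ln\frac{6d}\pi+\frac d{4+d}
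+L(\tfrac d6)+L(\tfrac d8)\notag\\
&-\Big(2+\frac4d\Big)L(\tfrac d4)+\Big(1+\frac2d\Big)L(\tfrac d2)\notag\\
&-\Big(2+\frac2d\Big)L(d).
\end{align}
Because $w/2<1/6$, the second expression exceeds the first by more than
$J(d)/d$, where
\begin{align*}
J(d)={}&\frac{d^2}{4+d}+dL(\tfrac d8)+(6+2d)L(\tfrac d2)\\
&-(2+d)L(d)-(4+2d)L(\tfrac d4).
\end{align*}
It suffices to show that $J>0$. We have $J(0)=J'(0)=0$ and
\begin{equation*}
J''=\frac{4-2d-3d^2}{(1+d)^2(2+d)^2(4+d)}
+\frac{16(64+4d-d^2)}{(4+d)^3(8+d)^2}.
\end{equation*}
For $0\le d\le4$ the first numerator is at least $-3(1+d)^2$ and the
second is at least $1024$. So $J''>0$ provided that
$32(2+d)>\sqrt3\,(4+d)(8+d)$. This holds at $d=0$ and $d=4$, and hence in
between by concavity. For $d\ge4$ we write
\begin{equation*}
\frac Jd=\frac d{4+d}+\ln\frac{(8+d)(2+d)^2}{2(1+d)(4+d)^2}+\frac Kd ,
\end{equation*}
with $K=6L(\frac d2)-2L(d)-4L(\frac d4)$. Here $K>0$, since $K(0)=0$ and
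$K'=6d/[(1+d)(2+d)(4+d)]$. Moreover
$(8+d)(2+d)^2>(1+d)(4+d)(6+d)$. With $y=4+d\ge8$ we obtain
$J/d>1-4/y+\ln(\frac12+\frac1y)$. The right side increases with $y$ and
equals $\frac12+\ln\frac58>0$ at $y=8$. Therefore $C_c<C_-\le C$ for all
$n>2$.

As $n\to2$, the bounds (\ref{eq:gauss}) and (\ref{eq:sinc}) agree to second
order in $\epsilon$. Laplace's method gives
$\sqrt{6\epsilon/\pi}\,[1-3\epsilon/20+O(\epsilon^2)]$ for the integral in
Eq.~(\ref{eq:sinc}). In Eq.~(\ref{eq:gauss}) we take $\lambda=6\epsilon$
and use $\ln M=-\lambda/6+7\lambda^2/360+O(\lambda^3)$, which follows from
Eq.~(\ref{eq:series}). Both bounds then lead to
\begin{align}
\frac{\ln\kappa^2}\epsilon
&=\ln\frac{24\epsilon}\pi-2-\frac{3\epsilon}{10}+O(\epsilon^2)\notag\\
&=\ln\frac{6d}\pi-2-\frac{23d}{40}+O(d^2).
\end{align}
Equation~(\ref{eq:kc}) has the expansion $\ln(6d/\pi)-2-7d/8+o(d)$. Hence
$\ln(C/C_c)\sim(\epsilon/2)(3d/10)\sim3d^2/80$, which is
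Eq.~(\ref{eq:soft}).

The binary collision approximation has a simple meaning in the
variational problem: it replaces $\Lambda$ by $1-|t|$. Let $F\ge0$ have a
finite first moment, and put $P=\int F$ and $\xi(t)=\int_{-\infty}^tF$. The
identity $\Lambda_\tau=\tau-|t|+(|t|-\tau)_+$ gives
\begin{gather}
Q_\tau[F]=\tau P^2-2\int\xi(P-\xi)\,dt+\Omega_\tau[F],
\label{eq:split}\\
\Omega_\tau[F]=\iint(|s-t|-\tau)_+F(s)F(t)\,ds\,dt .
\notag
\end{gather}
The term $\Omega_\tau$ measures the overlap of successive collisions.

In an isolated collision the compression obeys $\ddot z=-2z^{n-1}$ with
$z(0)=0$ and $\dot z(0)=1$, and contact lasts a time $2T$, where
$T=1/C_b$~\cite{RL04}. Take $F_b=z^{n-1}$ on $[0,2T]$ and zero elsewhere.
Then $P=1$, $\xi=(1-\dot z)/2$ and $\xi(1-\xi)=z^n/n$. Let $S_b=\int z^n$.
Integration by parts gives $\int\dot z^2=2S_b$, while
$\dot z^2=1-4z^n/n$, so $S_b=T/(1+2\theta)$. Equation~(\ref{eq:split}) now
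reads $Q_T[F_b]=S_b+\Omega_T[F_b]$, and Eq.~(\ref{eq:basic}) with $\tau=T$
yields
\begin{equation}
\frac{C^2}{C_b^2}\ge1+\frac{\Omega_T[F_b]}{S_b}>1 .
\label{eq:blower}
\end{equation}
This completes the proof of statement~2.

There is a matching inequality in the other direction. Suppose
$\|F\|_{n'}=1$ and let $\beta=\Gamma(1+\theta)^2/\Gamma(2+2\theta)$. By
H\"older's inequality,
\begin{equation*}
\beta P^{1+2\theta}=\int[\xi(P-\xi)]^\theta F\,dt
\le\Big[\int\xi(P-\xi)\,dt\Big]^\theta .
\end{equation*}
Hence $Q[F]-\Omega[F]\le P^2-2\beta^nP^{n+2}$. The maximum of the right
side over $P$ is $n(n+2)^{-1-2\theta}\beta^{-2}$, which equals
$(1+2\theta)^{2\epsilon}C_b^2$ by the duplication formula. Applied to the
normalized ground state, this gives, for $F$ as in Eq.~(\ref{eq:ground}),
\begin{equation}
\frac{C_b^2}{C^2}\ge1-\frac{\Omega[F]}S .
\label{eq:bupper}
\end{equation}

We now evaluate both overlaps as $n\to\infty$. Equation~(\ref{eq:Cb}) gives
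$T^n\sim n$, so $T\to1$ and $S_b\to1$. We shall use, for $j=0,1$, the
Dirichlet integrals
\begin{align}
Z_j&=2\iint_{\substack{u,v>0\\u+v<1}}(1-u-v)^j(uv)^{n-1}du\,dv\notag\\
&=\frac{2\Gamma(n)^2}{\Gamma(2n+1+j)},
\end{align}
for which $Z_0=O(4^{-n})$ and $n^2Z_1\sim\sqrt{\pi/n}\,4^{-n}$.

By the symmetry of the collision about $t=T$,
\begin{equation*}
\Omega_T[F_b]=2\int_0^T\!\!\int_0^T(T-u-v)_+[z(u)z(v)]^{n-1}du\,dv .
\end{equation*}
From $z(u)\le u$ and the equation of motion,
$z(u)\ge u-2u^{n+1}/[n(n+1)]$. Thus $z(u)^{n-1}\ge[1-o(1)]u^{n-1}$
uniformly for $u\le5T/6$. In $Z_1$, the region where $u$ or $v$ exceeds
$5/6$ has $uv\le5/36$ and is negligible. Therefore
\begin{equation}
\Omega_T[F_b]\ge[1-o(1)]\,T^{2n+1}Z_1\sim\sqrt{\pi/n}\;4^{-n}.
\label{eq:Ob}
\end{equation}

For the ground state, $C>C_b$ and Eq.~(\ref{eq:PS}) give
\begin{equation}
(1+2\theta)S\le T^{2n/(n-2)} .
\label{eq:ST}
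\end{equation}
So $S\le1+o(1)$, and $P^{n-2}\le S^{n-2}\le n^2$ for large $n$. The
functions $\mu=F/P$ and $g=R/P=\Lambda*\mu$ are even probability densities,
nonincreasing for $t>0$, and
\begin{equation}
\mu=P^{n-2}g^{n-1},\qquad g(t)\le\frac1{2|t|}.
\label{eq:mug}
\end{equation}
Let $X$ and $Y$ be independent with density $\mu$, and denote averages by
$\langle\cdot\rangle$. Then
\begin{equation*}
\langle\Lambda(X)\rangle=g(0)\ge\int g\mu=\frac S{P^2}\ge\frac1S\ge1-o(1).
\end{equation*}
Since $|\Lambda(t-x)-\Lambda(t)|\le1-\Lambda(x)$, it follows that
$g\to\Lambda$ uniformly. In particular $g\le0.9$ for $t\ge1/6$ when $n$ is
large, and Eq.~(\ref{eq:mug}) gives
\begin{equation*}
\eta\equiv\langle(X-\tfrac16)_+\rangle
\le n^2\,0.9^{\,n-4}\int_{1/6}^\infty\frac{t\,dt}{(2t)^3}
=O(n^2\,0.9^{\,n}).
\end{equation*}
For $0\le t\le5/6$, the inequality $\Lambda(t-x)\le(1-t+x)_+$ and the
symmetry of $\mu$ give $g(t)\le1-t+\eta$. Hence
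\begin{equation*}
\mu(t)\le[1+o(1)]\,P^{n-2}(1-t)^{n-1},\qquad 0\le t\le\tfrac56 .
\end{equation*}
For $t\ge5/6$ we have $g\le1/5$, and the argument used for $\eta$ gives
$\int_{5/6}^\infty t\mu\,dt=O(n^25^{-n})$.

If $X+Y>1$, then either both variables lie in $[\frac16,\frac56]$ or the
larger one exceeds $\frac56$. The moments
$m_j=2\langle(X+Y-1)^j\,\mathbf 1_{X+Y>1}\rangle$ therefore satisfy
\begin{equation}
m_j\le[1+o(1)]\,P^{2n-4}Z_j+O(n^25^{-n}),\quad j=0,1 .
\label{eq:moments}
\end{equation}
With $P^{n-2}\le n^2$ this gives $m_0=O(n^44^{-n})$. Because $\mu$ is even,
Eq.~(\ref{eq:dilation}) says that $P^2(1-m_0)=(1+2\theta)S$. Together with
Eq.~(\ref{eq:ST}), this improves the bound on the momentum to
$P^{n-2}\le[1+o(1)]\,n$. Returning to Eq.~(\ref{eq:moments}), we find
\begin{equation}
\frac{\Omega[F]}S=\frac{(1+2\theta)\,m_1}{1-m_0}
\le[1+o(1)]\sqrt{\pi/n}\;4^{-n}.
\label{eq:Og}
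\end{equation}
Equations (\ref{eq:blower}), (\ref{eq:bupper}), (\ref{eq:Ob}) and
(\ref{eq:Og}) prove Eq.~(\ref{eq:hard}), and with it statement~3.

Statement~4 follows quickly. By H\"older's inequality,
$\ln\|\chi*U\|_{1/\theta}$ is convex in $\theta$ for each $U$, so
$\ln\kappa$ is convex by Eq.~(\ref{eq:dual}). The remaining term
$-\epsilon\ln(1+2\theta)$ in $\ln C$ has the positive second derivative
$2/(1+2\theta)+4/(1+2\theta)^2$. The limits follow from $C_\pm\to1$ as
$n\to2$ and from $C_b,C_+\to1$ as $n\to\infty$. Finally,
$C_+(9/2)<0.7627$, whereas $C_-(4)>0.7635$ and $C_b(5)>0.7628$. Thus
$C(9/2)$ is smaller than both $C(4)$ and $C(5)$, which locates the minimum.

Some values are collected in Table~\ref{tab}. Since $C_c$ and $C_b$ err in
the same direction, the more accurate of the two is always the larger.
They have already changed places at $n=3$, where both are further from $C$
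than $C_+$ is. The factor $4^{-n}$ in Eq.~(\ref{eq:hard}) explains the
success of binary collisions for hard potentials: successive collisions
overlap mainly halfway through the flight of a grain, where each of the
two forces is of order $2^{-n}$, up to powers of $n$.

It remains to relate $C$ to the velocity $C_S$ in a struck chain. Any
solitary wave that emerges has energy at most $1/2$, so its velocity is at
most $C\le C_+$. A lower bound requires an assumption, which is suggested
by simulations~\cite{hinch,RL03} and which we have not proved. Suppose that
in the long run all of the energy and momentum belong to one ground state,
of energy $f/2$, and to free grains that move backward. Then
$C_S=f^\epsilon C$ by scaling. The ratio $\rho=P^2/(2E)$ of a ground state
does not depend on its amplitude, and Eqs.~(\ref{eq:PS}) and
(\ref{eq:dilation}) give
\begin{equation}
1\le\rho=\frac1{1-m_0}\le\frac{C^{-1/\epsilon}}{(1+2\theta)^2}.
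\end{equation}
If the backward velocities add up to $-B$, conservation of momentum and
energy requires $\sqrt{\rho f}=1+B$ and $1-f\le B^2$. Hence
$f\ge4\rho/(1+\rho)^2$, and
\begin{equation}
\left[\frac{4\rho}{(1+\rho)^2}\right]^\epsilon C\le C_S\le C .
\end{equation}
For spheres $\rho<1.75$, so $C_S>0.992\,C$. For large $n$,
$1-f=O(m_0^2)=o(4^{-n}/\sqrt n)$. Under this assumption the error law
(\ref{eq:hard}) therefore holds for the struck chain as well.

To summarize, the choice between a continuum formula for soft potentials
and a binary collision formula for hard ones can be avoided. The single
expression (\ref{eq:Cplus}) bounds the velocity of every solitary wave with
the energy of the impulse, and it gives the ground-state velocity to within
$0.2\%$ for all $n>2$. The two older formulas are strict lower bounds, with
errors that vanish quadratically as $n\to2$ and exponentially as
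$n\to\infty$, respectively.

\end{document}
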